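\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GCo}{\mathrm{GC}^{or}}
\newcommand{\fcGC}{\mathrm{fcGC}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Grao}{\mathsf{Gra}^{or}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oZ}{\mathsf{Z}}
\newcommand{\oL}{\mathsf{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The oriented graph complex and operadic suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem that the oriented graph complex $\GCo_{n+1}$ and the commutative graph complex $\fcGC_n$ have the same cohomology, as Lie algebras graded by loop order. The proof produces quasi-isomorphisms of dg Lie algebras. It rests on one induction by edge contraction and one explicit contracting homotopy, and it exhibits the shift of $n$ as an operadic suspension.
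\end{abstract}
\maketitle

\section{Introduction}
Kontsevich's graph complexes \cite{Kon} are dg Lie algebras of formal series of graphs. The bracket inserts one graph into the vertices of another, the differential splits vertices, and an integer $n$ fixes the degrees and signs. Their oriented variants, proposed by Merkulov, are built from directed graphs without directed cycles. These appear in the deformation theory of Lie bialgebras and in deformation quantization in infinite dimensions.

Willwacher \cite{Wor} discovered that forbidding directed cycles has the same effect on cohomology as lowering $n$ by one. The purpose of this paper is to give an elementary proof of his theorem, in the stronger chain level form due to Merkulov, Willwacher and Wolff \cite{MWW}. The complexes are defined in section \ref{sec:graphs}.

\begin{thm}\label{thm:main}
For every $n\in\Z$ the dg Lie algebras $\GCo_{n+1}$ and $\fcGC_n$ are connected by quasi-isomorphisms of dg Lie algebras that preserve the first Betti number of graphs. In particular
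\[
H(\GCo_{n+1})\cong H(\fcGC_n)=H(\GC_n)\oplus\bigoplus_{\substack{j\geq 1\\ j\equiv 2n+1 \bmod 4}}\K[n-j],
\]
and the first isomorphism respects the Lie bracket and the grading by the first Betti number.\footnote{Theorem 1 of \cite{Wor} is stated for $\GCo_n$ and $\fcGC_{n-1}$. In the arXiv version the last sum is printed without the corresponding shift of $n$. Our indexing agrees with the description of the wheel classes later in that paper.}
\end{thm}

Several proofs are known. The original one compares both sides with the deformation complex of the operad $\mathsf e_n$, and depends on the computation of that complex in \cite{Wgrt}. \v Zivkovi\'c \cite{Ziv} found an explicit quasi-isomorphism given by a sum over spanning trees, and Merkulov \cite{Mer} gave another short proof. These two arguments identify the cohomologies as graded vector spaces, but not as Lie algebras. The proof in \cite{MWW} includes the bracket. It passes through a complex of graphs with two kinds of vertices and two kinds of edges, which controls the deformations of a map out of a two-coloured operad of homotopy Lie algebras.

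We use graphs with one kind of vertex, whose edges are either solid and directed, or dotted and undirected. Solid edges may not form directed cycles, and a differential turns solid edges into dotted ones. These graphs form a dg operad $\oP_n$, and the theorem follows from two facts about it.
\begin{enumerate}
\item The operad $\oP_n$ is quasi-isomorphic to an operadic suspension of the operad of connected undirected graphs (Theorem \ref{thm:operad}). So the graph complex built from $\oP_n$ computes $H(\fcGC_n)$.
\item In that graph complex, the graphs with a dotted edge span an acyclic ideal (Proposition \ref{prop:dotted}). The quotient is $\GCo_{n+1}$.
\end{enumerate}
The comparison maps come from maps of operads, so they preserve the bracket automatically. No resolutions of operads and no reductions to smaller graph complexes enter the comparison. Both parities of $n$ and all loop orders are treated at once. Beyond the definitions, we quote only the classical result on vertices of low valence in \emph{undirected} graphs, recalled in section \ref{sec:recall}.

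Some ingredients are borrowed. Solid and dotted edges, and a differential exchanging them, are due to \v Zivkovi\'c \cite{Ziv}, for whom a dotted edge abbreviates a combination of strings of two solid edges. The use of rooted spanning trees, and of an induction along the edges of a spanning tree, also goes back to his work. Lemma \ref{lem:sphere} is the homological form of a special case of a theorem of Hultman \cite{Hul}, proved for complete graphs by Bj\"orner and Welker \cite{BW}; we include a proof. The homotopy in (2) is of the kind commonly used to remove bivalent vertices, cf.\ \cite{Wgrt,Ziv}. What appears to be new is to keep the dotted edge as an independent generator of a dg operad, together with the operad map \eqref{equ:rho} that identifies the cohomology of this operad as a suspension.

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation and a model of the operadic suspension. Section \ref{sec:graphs} introduces the graph operads and graph complexes and proves (1). In section \ref{sec:proof} we prove (2) and Theorem \ref{thm:main}.

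\section{Notation and basic definitions}\label{sec:notation}
The ground field $\K$ has characteristic zero, so taking coinvariants of a finite group is exact. Differentials have degree $+1$, and $\K[r]$ sits in degree $-r$. For operads we refer to \cite{LV}. We index them by nonempty finite sets, so that for disjoint $I,J$ and $i\in I$ the composition $\circ_i$ maps $\oQ(I)\otimes\oQ(J)$ to $\oQ((I\setminus\{i\})\sqcup J)$.

The $r$-fold operadic suspension $\oQ\{r\}$ is the aritywise tensor product $\End_{\K[-r]}\otimes\oQ$. Thus $\oQ\{r\}(N)=\oQ(N)\otimes\sgn_N^{\otimes r}[r(N-1)]$. We use the following description of $\oQ\{1\}$ by determinant lines.

Let $\Lambda(I)$ be the exterior algebra on generators $\theta_i$, $i\in I$, of degree $-1$, with the derivation $d\theta_i=1$. Let $U(I)$ be the span of the differences $\theta_i-\theta_j$. For any $i\in I$ we have $\Lambda(I)=\Lambda U(I)\oplus\theta_i\,\Lambda U(I)$, and $d(\theta_iu)=u$ for $u\in\Lambda U(I)$. Hence $\ker d=\Lambda U(I)$, and the closed elements of degree $1-|I|$ form the line
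\[
\oL(I)=\Lambda^{|I|-1}U(I).
\]
It is annihilated by $U(I)$. For any tree $T$ with vertex set $I$, it is spanned by the product of the $\theta_i-\theta_j$ over the edges $ij$ of $T$. For $\lambda\in\oL(I)$ and $\lambda'\in\oL(J)$ put
\[
\lambda\circ_i\lambda'=\lambda|_{\theta_i=\theta_j}\cdot\lambda'\qquad (j\in J).
\]
This does not depend on $j$, because $U(J)\lambda'=0$, and it makes $\oL$ an operad. Composing the generators given by two trees yields the generator given by a tree, so all compositions are nonzero. The operad $\End_{\K[1]}\otimes\oL$ therefore has a trivial one-dimensional representation of degree $0$ in each arity, and nonzero compositions. It is thus the commutative operad, and we may identify $\oQ\{1\}=\oL\otimes\oQ$.

Our operads carry an additional grading $\oQ=\bigoplus_{g\geq0}\oQ^{(g)}$ by loop order, that is, by the first Betti number. We set
\[
\g_n(\oQ)=\prod_{N\geq1}\prod_{g\geq 0}\big(\oQ^{(g)}\{-n\}(N)\big)_{S_N}.
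\]
This is a dg Lie algebra, natural in $\oQ$, whose bracket is the commutator of the pre-Lie product $a\bullet b=\sum_i a\circ_i b$. By construction
\begin{equation}\label{equ:shift}
\g_{n+1}(\oQ\{1\})=\g_n(\oQ).
\end{equation}

\section{Graph complexes and graph operads}\label{sec:graphs}
Graphs may have multiple edges and tadpoles (edges from a vertex to itself). A tadpole contributes two to the valence, and a directed tadpole counts as a directed cycle.

\subsection{Graphs with solid and dotted edges}
Let $A(I)$ be the graded commutative algebra generated by symbols $x_{ij}$ and $y_{ij}$, for $i,j\in I$, where
\[
|x_{ij}|=-n,\qquad |y_{ij}|=1-n,\qquad y_{ij}=(-1)^ny_{ji},\qquad dx_{ij}=y_{ij},\qquad dy_{ij}=0.
\]
We view a monomial as a graph with vertex set $I$. A factor $x_{ij}$ is a \emph{solid} edge from $i$ to $j$, and a factor $y_{ij}$ is a \emph{dotted} edge between $i$ and $j$.

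The $A(I)$ form a dg operad under the usual insertion of graphs,
\[
a\circ_i b=s(a)\,b\qquad (a\in A(I),\ b\in A(J)).
\]
Here $s$ is the map of dg algebras that replaces each occurrence of the index $i$ in a generator by a sum over $J$. For instance $s(x_{ik})=\sum_{j\in J}x_{jk}$ for $k\neq i$, and $s(y_{ii})=\sum_{j,j'\in J}y_{jj'}$.

Let $\oP_n(I)\subset A(I)$ be spanned by the connected graphs that have no directed cycle of solid edges. It is stable under $d$. A solid directed cycle in a term of $a\circ_ib$ either lies in $b$ or projects to a closed directed walk in $a$. Hence $\oP_n$ is a dg suboperad of $A$.

The graphs with only dotted edges span the operad $\Gra_n\subset \oP_n$ of connected undirected graphs. The graphs with at least one dotted edge span a dg ideal, and the quotient map is
\[
\pi\colon\oP_n\to\Grao_{n+1},
\]
where $\Grao_{n+1}$ is the operad of connected directed graphs without directed cycles, with edges of degree $-n$. Both $\Gra_n$ and $\Grao_{n+1}$ have zero differential.

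\subsection{The graph complexes}\label{sec:complexes}
In each of the Lie algebras $\g_n(\Gra_n)$ and $\g_{n+1}(\Grao_{n+1})$, the graph $m$ with two vertices and one edge has degree $1$ and satisfies $[m,m]=0$. It defines the differential $\delta=[m,\cdot\,]$. The normalization of $m$ is immaterial, since multiplying graphs with $N$ vertices by $c^{N-1}$ is an automorphism of the Lie algebra that takes $m$ to $cm$. As in \cite{Wor}, we write
\[
\GC_n\subset\GC_n^{\geq2}\subset\fcGC_n=(\g_n(\Gra_n),\delta),\qquad\qquad \GCo_{n+1}\subset(\g_{n+1}(\Grao_{n+1}),\delta).
\]
The dg Lie subalgebras $\GC_n^{\geq 2}$ and $\GCo_{n+1}$ consist of series of graphs whose vertices are all at least bivalent, and $\GC_n$ of those whose vertices are all at least trivalent.

The same construction applies to $\oP_n$. The solid edge $m\in\g_{n+1}(\oP_n)$ is represented by $\mu/2$, where
\[
\mu=x_{12}-(-1)^nx_{21}\in\oP_n(2),\qquad d\mu=0.
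\]
The identity $[m,m]=0$ involves only solid edges, so it still holds, and $d+\delta$ is a differential on $\g_{n+1}(\oP_n)$. Let $\GC(\oP_n)\subset\g_{n+1}(\oP_n)$ be the Lie subalgebra of series of graphs whose vertices are all at least bivalent, counting edges of both kinds.

Let us spell out $\delta$ on this subalgebra. A graph comes with an \emph{orientation} $o$. This is a word listing its vertices (of degree $n+1$) and its edges (of degree $-n$ or $1-n$), together with directions on the dotted edges. Reordering the word produces the Koszul sign, and reversing a dotted edge produces $(-1)^n$. A \emph{splitting} of a vertex $v$ consists of moving a nonempty proper subset of the half-edges at $v$ to a new vertex $w$, and adding a solid edge $e$ from $w$ to $v$. The new graph is oriented by $e\,w\,o$. Let $\partial\Gamma$ be the sum of all splittings of all vertices of $\Gamma$. Then
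\begin{equation}\label{equ:delta}
\delta\Gamma=\pm\partial\Gamma,\qquad\text{with a sign depending only on the degree of $\Gamma$.}
\end{equation}
This is the usual formula for the differential. The product $\Gamma\bullet m$ is the same sum with all subsets of half-edges allowed, and the terms given by the empty and the full subset cancel against $m\bullet\Gamma$. In particular $\GC(\oP_n)$ is a dg Lie algebra with differential $d+\delta$.

A graph in $\GC(\oP_n)$ with $N$ vertices, $k$ dotted edges and loop order $g$ has degree $N-1+k-ng$. So $\GC(\oP_n)$ is finite dimensional in each degree and loop order, and the same holds for the other complexes above. All our maps preserve the loop order. We may therefore work in one loop order at a time, and the filtrations used below are then finite in each degree.

\subsection{The cohomology of the operad $\oP_n$}
Define the \emph{weight} of a graph in $\oP_n(I)$ to be its number of solid edges minus $(|I|-1)$. The weight is additive under composition, and $d$ lowers it by one. The truncation
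\[
\oZ_n=(\text{elements of positive weight})\oplus(\text{closed elements of weight }0)\subset\oP_n
\]
is therefore a dg suboperad. It contains $\mu$.

Consider the map of dg algebras
\begin{equation}\label{equ:rho}
\rho\colon A(I)\to\Lambda(I)\otimes A(I),\qquad \rho(x_{ij})=\theta_i\,y_{ij},\qquad\rho(y_{ij})=y_{ij}.
\end{equation}
It sends $\oP_n(I)$ to $\Lambda(I)\otimes\Gra_n(I)$, and $\rho(\mu)=(\theta_1-\theta_2)\,y_{12}$. The differential $d$ and the map $\rho$ both preserve the \emph{underlying graph}, obtained by forgetting the kinds and directions of the edges. Hence $\oP_n(I)$, $\oZ_n(I)$ and $\rho$ split as direct sums over underlying graphs.

\begin{thm}\label{thm:operad}
The inclusion and $\rho$ define quasi-isomorphisms of dg operads
\[
\oP_n\longleftarrow\oZ_n\stackrel{\rho}{\longrightarrow}\oL\otimes\Gra_n=\Gra_n\{1\}.
\]
\end{thm}

We need one combinatorial fact. Let $G$ be a connected undirected graph. Each edge $e$ gives two directed edges $e^+$ and $e^-$. Call a set of directed edges \emph{acyclic} if it contains no directed cycle; in particular it contains no tadpole and no pair $\{e^+,e^-\}$. Take the exterior algebra on the directed edges, placed in degree $-1$, with the derivation $de^\pm=1$. Let $C(G)$ be the subcomplex spanned by the products of acyclic sets.

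\begin{lemma}[cf.\ \cite{BW,Hul}]\label{lem:sphere}
For any spanning tree $T$ of $G$, the cohomology of $C(G)$ is one-dimensional and spanned by the class of $z_T=\prod_{e\in T}(e^+-e^-)$.
\end{lemma}
\begin{proof}
If $G$ has one vertex, then $C(G)=\K$. Otherwise choose an edge $e$ of $T$, with endpoints $u\neq v$. An acyclic set $S$ in $G\setminus e$ is of one of two types.
\begin{itemize}
\item It contains no directed path between $u$ and $v$, in either direction. Equivalently, $S$ is acyclic in the contracted graph $G/e$. Then $S\cup\{e^+\}$ and $S\cup\{e^-\}$ are both acyclic.
\item It contains such a path. All such paths run in the same direction, so exactly one of $S\cup\{e^+\}$ and $S\cup\{e^-\}$ is acyclic.
\end{itemize}
Right multiplication by $e^+-e^-$ is thus a chain map $C(G/e)\to C(G)$. Filter both sides by the number of factors other than $e^\pm$. The associated graded of $C(G/e)$ has zero differential. That of $C(G)$ is a direct sum over $S$. For $S$ of the first type the summand is $\langle Se^+,Se^-\rangle\to\langle S\rangle$, whose cohomology is spanned by $S(e^+-e^-)$. For $S$ of the second type it is an isomorphism between two lines. Hence our map is a quasi-isomorphism. It sends $z_{T/e}$ to $\pm z_T$, and the lemma follows by induction.
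\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operad}]
\emph{The image of $\rho$.} A graph in $\oP_n(I)$ has a vertex with no outgoing solid edge, since it has no solid directed cycle. In positive weight there are at least $|I|$ solid edges, so two of them start at the same vertex, and $\rho$ sends the graph to zero. If $a$ is closed of weight $0$, then $\rho(a)$ is closed and has $|I|-1$ factors $\theta$. So $\rho$ maps $\oZ_n(I)$ to $\oL(I)\otimes\Gra_n(I)$.

\emph{Compositions.} Let $a\in\oZ_n(I)$, $b\in\oZ_n(J)$ and $i\in I$, and choose $j\in J$. Let $\sigma$ be the algebra map that acts as $s$ on the generators $y$, sends $\theta_i$ to $\theta_j$, and fixes the other $\theta$'s. The composition in $\oL\otimes\Gra_n$ is $\alpha\circ_i\beta=\sigma(\alpha)\beta$. The algebra maps $\rho s$ and $\sigma\rho$ agree on all generators except the $x_{ik}$. On these they differ only in that factors $\theta_{j'}$, $j'\in J$, are replaced by $\theta_j$. So they agree modulo the ideal generated by $U(J)$. This ideal annihilates $\rho(b)\in\oL(J)\otimes\Gra_n(J)$, whence
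\[
\rho(a\circ_ib)=\rho(s(a))\,\rho(b)=\sigma(\rho(a))\,\rho(b)=\rho(a)\circ_i\rho(b).
\]

\emph{Cohomology.} Fix a connected underlying graph $G$ with vertex set $I$. By exactness of coinvariants we may distinguish its parallel edges, that is, replace monomials by tensors with one factor for each edge of $G$. The summand of $\Gra_n(I)$ is then spanned by the tensor $y_G$ in which all edges are dotted. (If $n$ is odd and $G$ has a tadpole, then $y_G=0$ and all three summands vanish.) Write a solid edge $x_{ij}$ as $e^\pm y_{ij}$, where $e^\pm$ is the corresponding edge of $G$ directed from $i$ to $j$. This identifies the summand of $\oP_n(I)$ with the complex $C(G)\otimes\K y_G$, and $\rho$ replaces each directed edge by the $\theta$ of its starting point.

By Lemma \ref{lem:sphere} the cohomology of this summand is spanned by $z_T\,y_G$. This element has weight $0$, so the inclusion of the truncation is a quasi-isomorphism. Its image under $\rho$ is $\pm\prod_{ij\in T}(\theta_i-\theta_j)\,y_G$, which spans $\oL(I)\otimes\K y_G$. So $\rho$ is a quasi-isomorphism as well.
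\end{proof}

\begin{rem}
Geometrically, a set of directed edges is acyclic exactly when the open half-spaces $\{t_i>t_j\}\subset\R^I/\R$ attached to its members $i\to j$ have a common point. So $C(G)$ is, up to a shift, the augmented chain complex of the nerve of a cover of $S^{|I|-2}$ by hemispheres. The line $\oL(I)$, and with it the shift from $n+1$ to $n$, is the orientation line of this sphere.
\end{rem}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{A recollection on undirected graphs}\label{sec:recall}
The inclusion $\GC_n^{\geq2}\to\fcGC_n$ is a quasi-isomorphism, and
\begin{equation}\label{equ:loops}
H(\GC_n^{\geq2})=H(\GC_n)\oplus\bigoplus_{\substack{j\geq 1\\ j\equiv 2n+1 \bmod 4}}\K[n-j],
\end{equation}
where $\K[n-j]$ is represented by the cycle with $j$ bivalent vertices. See \cite[Proposition 3.4 and its proof]{Wgrt}, or the summary in \cite[section 2.1]{MWW}. These facts serve only to pass between the valence conventions for undirected graphs.

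\subsection{Removing the dotted edges}
The remaining step is the following.

\begin{prop}\label{prop:dotted}
The map of dg Lie algebras $\pi\colon\GC(\oP_n)\to\GCo_{n+1}$ is a quasi-isomorphism.
\end{prop}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\mu\in\oZ_n(2)$, the subspace $\GC(\oZ_n)=\g_{n+1}(\oZ_n)\cap\GC(\oP_n)$ is a dg Lie subalgebra of $\GC(\oP_n)$. By Theorem \ref{thm:operad} and \eqref{equ:shift}, $\rho$ induces a map of Lie algebras $\g_{n+1}(\oZ_n)\to\g_n(\Gra_n)$. It vanishes on the image of $d$, preserves valences, and sends $m$ to a nonzero multiple of the graph with two vertices and one edge. We obtain maps of dg Lie algebras
\[
\GCo_{n+1}\stackrel{\pi}{\longleftarrow}\GC(\oP_n)\longleftarrow\GC(\oZ_n)\stackrel{\rho}{\longrightarrow}\GC_n^{\geq2}\longrightarrow\fcGC_n,
\]
all of which preserve the loop order.

The outer maps are quasi-isomorphisms by Proposition \ref{prop:dotted} and section \ref{sec:recall}. For the two inner maps, filter by the number of vertices. As $\delta$ raises this number, the associated graded complexes have differential $d$. The maps between them arise from those of Theorem \ref{thm:operad} by keeping the summands whose underlying graph is at least bivalent, suspending, and taking $S_N$-coinvariants. They are therefore quasi-isomorphisms, and so are the two inner maps. Together with \eqref{equ:loops} this proves the theorem.
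\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dotted}]
The map $\pi$ is onto, and its kernel consists of series of graphs with $k\geq1$ dotted edges. Filter the kernel by $k$. Since $d$ raises $k$ and $\delta$ preserves it, the associated graded has differential $\delta$. By \eqref{equ:delta} it suffices to find an operator $h$ such that
\begin{equation}\label{equ:homotopy}
h\partial+\partial h=2k\cdot\mathrm{id}
\end{equation}
on graphs with $k$ dotted edges.

Let $\epsilon$ be a dotted half-edge of a graph $\Gamma$, attached to the vertex $u$. Call $\epsilon$ \emph{exposed} if $u$ is bivalent and its other half-edge is the start of a solid edge $f\colon u\to v$. In that case let $h_\epsilon\Gamma$ be obtained by deleting $u$ and $f$ and attaching $\epsilon$ to $v$. If $\Gamma$ is oriented by $f\,u\,o$, we orient $h_\epsilon\Gamma$ by $o$. This operation preserves connectedness and the valences of the remaining vertices, and it creates no solid directed cycle. If $\epsilon$ is not exposed, put $h_\epsilon\Gamma=0$. Let $h\Gamma=\sum_\epsilon h_\epsilon\Gamma$, summed over the $2k$ dotted half-edges.

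The dotted half-edges of a splitting of $\Gamma$ are those of $\Gamma$, so we may fix $\epsilon$ and compute $h_\epsilon\partial\Gamma$. There are two kinds of terms.
\begin{itemize}
\item \emph{Splittings of $u$.} After such a splitting, the vertex carrying $\epsilon$ is an endpoint of the new edge $e$. So $\epsilon$ is exposed exactly when it is the only half-edge moved to the new vertex $w$. This splitting occurs, because $u$ is at least bivalent. The operator $h_\epsilon$ undoes it, orientation included. These terms contribute $\Gamma$.
\item \emph{Splittings of the other vertices.} These do not affect whether $\epsilon$ is exposed. If it is not, they contribute $0=-\partial h_\epsilon\Gamma$. If it is, $h_\epsilon$ maps them bijectively to the splittings of $h_\epsilon\Gamma$, with $\epsilon$ taking the place of the endpoint of $f$ at $v$. The words $e\,w$ and $f\,u$ both have degree $1$, so $e\,w\,f\,u\,o=-f\,u\,e\,w\,o$. The contribution is again $-\partial h_\epsilon\Gamma$.
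\end{itemize}
Thus $h_\epsilon\partial\Gamma=\Gamma-\partial h_\epsilon\Gamma$. Summing over $\epsilon$ gives \eqref{equ:homotopy}.
\end{proof}

\begin{ex}
Let $n$ be even. The two splittings of the dotted tadpole $y_{11}$ give $\delta y_{11}=\pm2x_{12}y_{12}$, while $d(x_{12}^2)=2x_{12}y_{12}$. The double edge $x_{12}^2$ is a cocycle in $\GCo_{n+1}$. So for a suitable sign $y_{11}\pm x_{12}^2$ is a cocycle in $\GC(\oZ_n)$. The map $\rho$ sends it to the tadpole, and $\pi$ sends it to the double edge, up to sign. This is the first case of the correspondence between wheels of length $j$ and oriented wheels of length $j+1$ described in \cite{Wor}.
\end{ex}

\end{document}
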